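\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{{\Gamma_n}}
\newcommand{\RG}{{\mathcal R}_\Gamma}
\newcommand{\F}{{\mathcal F}}
\newcommand{\FG}{{\mathcal F}_\Gamma}
\newcommand{\Winf}{{\mathcal W}_{1+\infty}}
\newcommand{\WG}{{\mathcal W}_{1+\infty}^\Gamma}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathfrak O}
\newcommand{\vac}{|0\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Ind}{\operatorname{Ind}}

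\begin{document}

\title[The $\Winf$ action for wreath products]
{A short proof of the $\Winf$ action on the class algebras of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of W.~Wang states that the power sums of Jucys--Murphy elements,
together with the Heisenberg operators, generate an irreducible level one
action of a $\Winf$ algebra on the direct sum of the class algebras of the
wreath products $\Gn$, for any finite group $\G$. We give a short proof
which assumes only elementary character theory and the description of the
conjugacy classes of $\Gn$. Its main step identifies a convolution operator
from its value at the unit element, by means of one double commutator.
The differential operator and vertex operator formulas for the
Jucys--Murphy power sums follow, with corrected constants.
\end{abstract}

\maketitle

\section{Introduction}

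Fix a finite group $\G$, and let $R(\Gn)$ be the class algebra of the wreath
product $\Gn=\G^n\rtimes S_n$. Induction and restriction make
$\RG=\bigoplus_{n\ge0}R(\Gn)$ a Fock space for a Heisenberg algebra with
generators $\p_r(\g)$ \cite{Wa1}. Frenkel and Wang \cite{FW} obtained a
Virasoro algebra by commuting these generators with convolution by a class of
transpositions. Wang \cite{Wa2} then considered convolution $\OO^k$ by the
$k$-th power sum of the Jucys--Murphy (JM) elements. His main result
\cite[Theorem~4.7]{Wa2} is that the commutators $[\OO^k(1),\p_r(\g)]$ realize
an irreducible level one representation of a Lie algebra $\WG$. The case of
trivial $\G$ is due to Lascoux and Thibon \cite{LT}.

The purpose of this paper is to give a short and self-contained proof of
Wang's theorem, for every $\G$, and of the explicit formulas which accompany it.

The proof in \cite{Wa2} has four ingredients: the expression of $\OO^1$ as a
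cubic polynomial in the Heisenberg generators, taken from \cite{FW}; an
inductive formula for $[\OO^k,\p_{-1}]$; the bosonization of the generating
fields of $\Winf$; and a uniqueness lemma for operators on $\RG$. The proof
in \cite{LT}, recalled recently in \cite{Th}, starts instead from the theory
of Schur functions and the theorem of Jucys and Murphy \cite{Ju,Mu} that JM
elements act by contents. To follow that route for $\Gn$, one needs the
corresponding eigenvalues. They are known from the Okounkov--Vershik theory
of $\Gn$ \cite{Pu,MS}. They can also be derived, as in Hora
\cite[\S2]{Ho}, from the character formula for $\Gn$, its branching rule, and
Frobenius' formula for the character value at a transposition. A third
approach, through traces of Heisenberg categories, is carried out for trivial
$\G$ in \cite{CLLS} and partly extended in \cite{RS}.

We assume none of these results. Like \cite{LT}, we compare eigenvalues,
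and the saving comes from the following observation. An operator on a class
algebra which is diagonal in the basis of irreducible characters is
convolution by its value at the unit. So the operator $\OO^1$, which
\cite{FW} computes on every conjugacy class, needs to be examined on the
identity class only. There the computation reduces to the fact that the second
difference of $j(j+1)/2$ is $1$. We never multiply two conjugacy classes,
construct an irreducible $\Gn$-module, or evaluate an irreducible character of
$\Gn$, not even at the identity. Vertex operators play no part in the proof of
the main theorem.

The paper is organized as follows. In Section~\ref{sec:heis} we identify $\RG$
with a semi-infinite wedge space, and show by Frobenius' norm one argument that
the wedge monomials are irreducible characters up to sign. This material is
classical, and we include proofs so that the whole argument is on the page.
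Section~\ref{sec:jm} contains the evaluation at the unit and its consequence,
the eigenvalues of all the $\OO^k$. In Section~\ref{sec:winf} we read off
Wang's theorem (Theorem~\ref{th:main}) and then the vertex operator formula.
In Section~\ref{sec:appl} the first two ingredients of the original proof
are recovered as corollaries.

\section{Wreath products and the wedge space}\label{sec:heis}

\subsection{Class algebras and Heisenberg operators}

For a finite group $G$ we identify a function $f$ on $G$ with
$\sum_x f(x)x\in\C[G]$. The class functions then form the center $R(G)$ of
$\C[G]$, whose unit is denoted by $1$. The irreducible characters are
orthonormal for the bilinear form
$\langle f,f'\rangle=|G|^{-1}\sum_x f(x)f'(x^{-1})$, and they are nonzero
multiples of the primitive idempotents of $R(G)$.

Write $\G^*$ for the set of irreducible characters of $\G$ and $\G_*$ for the
set of its conjugacy classes. Let $\zeta_c$ be the centralizer order of an
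element of $c\in\G_*$. For $\g\in\G^*$ of degree $d_\g$ put $h_\g=|\G|/d_\g$.
The corresponding primitive idempotent is $e_\g=\g/h_\g$. The letters
$\be,\g$ always denote elements of $\G^*$.

Let $x=((g_1,\dots,g_n),\sigma)\in\Gn$. A cycle $(i_1\cdots i_r)$ of $\sigma$
is called an \emph{$(r,c)$-cycle} of $x$ if $g_{i_r}\cdots g_{i_1}\in c$. The
numbers $m_r(c)$ of $(r,c)$-cycles classify the conjugacy classes of $\Gn$,
and the centralizer of $x$ has order
\begin{equation}\label{eq:cent}
 Z_x=\prod_{r,c}(r\zeta_c)^{m_r(c)}\,m_r(c)!
\end{equation}
(see \cite[Chapter~I, Appendix~B]{Mac}). Inverting $x$ turns $(r,c)$-cycles
into $(r,c^{-1})$-cycles.

For $r>0$, let $\sigma_r(\g)\in R(\G_r)$ take the value $r\g(c)$ on elements
consisting of one $(r,c)$-cycle, and vanish on elements with more than one
cycle. The Heisenberg operators on $\RG$ are defined by
\[
 \p_{-r}(\g)f=\Ind_{\G_r\times\G_m}^{\G_{r+m}}\bigl(\sigma_r(\g)\otimes f\bigr),
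 \qquad f\in R(\G_m),
\]
by letting $\p_r(\g)$ be the adjoint of $\p_{-r}(\g)$, and by $\p_0(\g)=0$.
Here the summands of $\RG$ are mutually orthogonal. The notation is extended
linearly from $\G^*$ to $R(\G)$.

\subsection{The wedge space}

We recall a standard construction (cf.\ \cite{KR,FKRW}). Let $u_j$, $j\in\Z$,
be symbols, and let $\F$ have the basis
\[
 v_\mu=u_{\mu_1-1}\wedge u_{\mu_2-2}\wedge u_{\mu_3-3}\wedge\cdots
\]
indexed by partitions $\mu$. We grade $\F$ by $|\mu|$ and give it the bilinear
form for which this basis is orthonormal. Let $\psi_j$ be exterior
multiplication by $u_j$ and $\psi_j^*$ the corresponding contraction. Put
$\theta(j)=1$ for $j<0$ and $\theta(j)=0$ for $j\ge0$. For $r\in\Z$ and any
function $f:\Z\to\C$, set
\[
 E_{ij}=\psi_i\psi_j^*-\delta_{ij}\theta(j),\qquad
 J_r(f)=\sum_{j\in\Z}f(j)E_{j,j+r}.
\]
The sum is finite on each $v_\mu$, and $J_r(f)$ lowers the degree by $r$. We
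often specify $f$ by an expression in $j$. The anticommutation relations give
\[
 [E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}
 +\delta_{jk}\delta_{il}(\theta(i)-\theta(j)),
\]
and hence, by summation,
\begin{equation}\label{eq:J}
 [J_r(f),J_s(g)]=J_{r+s}\bigl(f(j)g(j+r)-f(j+s)g(j)\bigr)+\Psi_{r,s}(f,g),
\end{equation}
where
\[
 \Psi_{r,s}(f,g)=\delta_{r,-s}\sum_j\bigl(\theta(j)-\theta(j+r)\bigr)f(j)g(j+r).
\]

Put $a_r=J_r(1)$. Then $[a_r,a_s]=r\delta_{r,-s}$, and $a_r$ is adjoint to
$a_{-r}$. The operator $a_{-1}$ raises one index by one, so $a_{-1}v_\mu$ is
the sum of the $v_\nu$ with $\nu$ obtained from $\mu$ by adding a box. The
\emph{content} $\ct(\square)$ of a box is its column number minus its row
number. The eigenvalue of $J_0(f)$ on $v_\mu$ is
$\sum_i(f(\mu_i-i)-f(-i))$, so by telescoping along each row,
\begin{equation}\label{eq:diag}
 J_0(f)\,v_\mu=\sum_{\square\in\mu}
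 \bigl(f(\ct(\square))-f(\ct(\square)-1)\bigr)\,v_\mu .
\end{equation}
In particular $a_0=0$.

Let $\FG=\bigotimes_{\g\in\G^*}\F$. It has the orthonormal basis
$v_\la=\bigotimes_\g v_{\la(\g)}$, indexed by families of partitions
$\la=(\la(\g))_{\g\in\G^*}$, and is graded by $\|\la\|=\sum_\g|\la(\g)|$. The
basis vector of degree zero is denoted by $\vac$. We write $J_r^\g(f)$ and
$a_r^\g$ for the above operators acting in the factor $\g$.

\subsection{The characteristic map}

For $c\in\G_*$, $x\in\Gn$ and $f\in R(\Gn)$, define
\[
 a_r(c)=\sum_\g\g(c)\,a_r^\g,\qquad
 w(x)=\prod_{r,c}a_{-r}(c)^{m_r(c)}\vac,
\]
\[
 \ch f=\frac1{|\Gn|}\sum_{x\in\Gn}f(x^{-1})\,w(x).
\]

\begin{lemma}\label{lem:ch}
The map $\ch:\RG\to\FG$ is a bijective isometry which carries $\p_r(\g)$ to
$a_r^\g$. Its inverse is given by $f(x)=\langle\ch f,w(x)\rangle$.
\end{lemma}

\begin{proof}
Column orthogonality for $\G$ gives
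$[a_r(c),a_{-s}(c'^{-1})]=r\zeta_c\,\delta_{rs}\delta_{cc'}$. By
\eqref{eq:cent}, the pairing $\langle w(x),w(x'^{-1})\rangle$ is therefore
$Z_x$ if $x$ and $x'$ are conjugate, and $0$ otherwise. This yields
$\langle\ch f,w(x)\rangle=f(x)$, and then
$\langle\ch f,\ch f'\rangle=\langle f,f'\rangle$. Since $|\G^*|=|\G_*|$, the
two spaces have the same dimension in each degree, so $\ch$ is bijective.

By Frobenius reciprocity, $\ch$ of a function induced from
$H=\G_r\times\G_m$ is given by the same average taken over $H$. The monomial
defining $w(x,x')$ is the product of the monomials for $x$ and $x'$. Hence
\[
 \ch\bigl(\p_{-r}(\g)f\bigr)
 =\sum_c\frac{r\g(c^{-1})}{r\zeta_c}\,a_{-r}(c)\,\ch f=a_{-r}^\g\,\ch f
 \qquad(r>0).
\]
Taking adjoints gives the claim for $\p_r(\g)$.
\end{proof}

From now on we identify $\RG$ with $\FG$ by means of $\ch$.

\begin{lemma}\label{lem:irr}
Up to signs, the $v_\la$ with $\|\la\|=n$ are the irreducible characters
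of $\Gn$.
\end{lemma}

\begin{proof}
They form an orthonormal basis of $R(\Gn)$, and a virtual character of norm
one is irreducible up to sign. So it suffices to show that
$x\mapsto\langle v_\la,w(x)\rangle$ is a virtual character.

In degrees at most $n$, every wedge $v_\mu\in\F$ ends in
$u_{-n-1}\wedge u_{-n-2}\wedge\cdots$, and only its first $n$ factors can
move. Identify it with the alternant $\det(y_l^{\mu_i+n-i})_{1\le i,l\le n}$.
In these degrees $a_{-r}$, which raises each index in turn by $r$, becomes
multiplication by $y_1^r+\dots+y_n^r$. Now take $n$ variables $y_{\g,i}$ for
each $\g$. Then $\langle v_\la,w(x)\rangle$ is the coefficient of
$\prod_{\g,i}y_{\g,i}^{\la(\g)_i+n-i}$ in
\[
 \prod_\g\prod_{i<l}(y_{\g,i}-y_{\g,l})\cdot P_x,\qquad
 P_x=\prod_{r,c}\Bigl(\sum_{\g,i}\g(c)\,y_{\g,i}^r\Bigr)^{m_r(c)}.
\]
Let $U=\bigoplus_{\g,i}U_{\g,i}$, where $U_{\g,i}$ is a $\G$-module with
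character $\g$, and let $y$ act on $U_{\g,i}$ by the scalar $y_{\g,i}$. The
trace of $y^{\otimes n}x$ on $U^{\otimes n}$ factors over the cycles of $x$
and equals $P_x$. Thus each coefficient of $P_x$ is the character of $\Gn$ on
a weight space of $U^{\otimes n}$. Since the Vandermonde factors have integer
coefficients, the lemma follows.
\end{proof}

The signs will not be needed. We denote by $e_\la$ the primitive idempotent
of $R(\Gn)$ proportional to $v_\la$.

\begin{remark}
These two lemmas are the classical theory of the characteristic map, due to
Frobenius \cite{Fr} for $S_n$ and to Specht \cite{Sp} for $\Gn$, written in
the wedge space; see also \cite{Mac,FJW}. The wedge model of $\RG$ is used
in \cite{Wa2,Jo}.
\end{remark}

\section{Convolution by Jucys--Murphy elements}\label{sec:jm}

\subsection{Definitions}

For $\alpha\in\C[\G]$, let $\alpha^{(i)}\in\C[\Gn]$ be its copy in the $i$-th
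factor of $\G^n$. The JM elements \cite{Pu,Wa2} and their power sums are
\[
 \xi_l=\sum_{i<l}\sum_{g\in\G}g^{(i)}(g^{-1})^{(l)}\,(i\;l),\qquad
 \Xi_n^k(\alpha)=\sum_{l=1}^n\xi_l^k\,\alpha^{(l)},
\]
where $k\ge0$ and $\alpha\in R(\G)$. The element $K_n=\xi_1+\dots+\xi_n$ is
the sum of the $|\G|\binom n2$ conjugates of a transposition. With $\G_{n-1}$
embedded on the first $n-1$ letters, we have $\xi_n=K_n-K_{n-1}$.

Let $f_k$ be the polynomial of degree $k+1$ with $f_k(j)-f_k(j-1)=j^k$ and
$f_k(0)=0$. For example, $f_0=j$ and $f_1=j(j+1)/2$. By \eqref{eq:diag},
\begin{equation}\label{eq:fk}
 J_0^\g(f_k)\,e_\la=\sum_{\square\in\la(\g)}\ct(\square)^k\;e_\la,
\end{equation}
where $0^0=1$.

\subsection{Evaluation at the unit}

\begin{proposition}\label{prop:unit}
For $\|\la\|=n$ we have $K_ne_\la=\omega_\la e_\la$, where
\[
 \omega_\la=\sum_\g h_\g\sum_{\square\in\la(\g)}\ct(\square).
\]
\end{proposition}

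\begin{proof}
Let $B=\sum_\g h_\g J_0^\g(f_1)$, so that $Be_\la=\omega_\la e_\la$. It sends
the unit $1=\sum_\la e_\la$ of $R(\Gn)$ to $\sum_\la\omega_\la e_\la$, so we
must show that $B(1)=K_n$. In degrees $0$ and $1$ both $B$ and $K_n$ vanish.
Let $n\ge2$ and put $A_r=\sum_\g d_\g a_{-r}^\g$. By the definition of $\ch$,
\[
 |\Gn|\cdot1=A_1^n\vac,\qquad
 |\Gn|\cdot K_n=|\G|\binom n2A_1^{n-2}A_2\vac .
\]
By \eqref{eq:J}, $[J_0(f_1),a_{-1}]=J_{-1}(j)$ and
$[J_{-1}(j),a_{-1}]=a_{-2}$. Therefore
\[
 [[B,A_1],A_1]=\sum_\g h_\g d_\g^2\,a_{-2}^\g=|\G|\,A_2 .
\]
This commutes with $A_1$, and so
\[
 BA_1^n=A_1^nB+nA_1^{n-1}[B,A_1]+|\G|\binom n2A_1^{n-2}A_2 .
\]
Apply both sides to $\vac$. The first two terms on the right give zero,
because $B$ vanishes in degrees $0$ and $1$. Hence $B(1)=K_n$.
\end{proof}

\subsection{The higher power sums}

\begin{proposition}\label{prop:eigen}
For $\|\la\|=n$ and $k\ge0$ we have
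\[
 \Xi_n^k(\g)\,e_\la=h_\g^{k+1}\sum_{\square\in\la(\g)}\ct(\square)^k\;e_\la .
\]
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In $\C[\Gn]$, the
idempotent $e_\la$ is the sum of the products of commuting idempotents
\[
 e=e_\mu\,e_\be^{(n)}\,e_\la,\qquad\|\mu\|=n-1,\quad\be\in\G^*.
\]
Such a product is zero unless the irreducible character
$\pm v_\mu\otimes\be$ of $\G_{n-1}\times\G$ occurs in the restriction of
$\pm v_\la$. By Frobenius reciprocity and Lemma~\ref{lem:ch}, this condition
says that $\langle a_{-1}^\be v_\mu,v_\la\rangle\ne0$. So if $e\ne0$, then
$\la$ is obtained by adding a box $\square_0$ to $\mu(\be)$, and
Proposition~\ref{prop:unit} gives
\[
 \xi_ne=(K_n-K_{n-1})e=(\omega_\la-\omega_\mu)e=h_\be\ct(\square_0)\,e .
\]
Also $\g^{(n)}e=\delta_{\be\g}h_\g e$. Since
$\Xi_n^k(\g)=\Xi_{n-1}^k(\g)+\xi_n^k\g^{(n)}$, the induction hypothesis yields
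\[
 \Xi_n^k(\g)\,e
 =h_\g^{k+1}\Bigl(\sum_{\square\in\mu(\g)}\ct(\square)^k
   +\delta_{\be\g}\ct(\square_0)^k\Bigr)e
 =h_\g^{k+1}\sum_{\square\in\la(\g)}\ct(\square)^k\;e .
\]
Summing over $\mu$ and $\be$ completes the proof.
\end{proof}

Summing over $\la$, we see in particular that $\Xi_n^k(\alpha)$ is central.
Following \cite{Wa2}, let $\OO^k(\alpha)$ be the operator on $\RG$ which acts
on each $R(\Gn)$ as multiplication by $\Xi_n^k(\alpha)$. Comparing
Proposition~\ref{prop:eigen} with \eqref{eq:fk}, we obtain
\begin{equation}\label{eq:key}
 \OO^k(\g)=h_\g^{k+1}J_0^\g(f_k).
\end{equation}

\begin{remark}
The eigenvalues found in this section are known \cite{Fr,Ju,Mu,Pu,MS}. The
passage from $K_n$ to $\xi_n$ by subtraction is a standard device, used for
wreath products in \cite[\S2]{Ho}. Commutators of $J_0(f_1)$ with the $a_r$
are familiar from the operator calculus of Hurwitz numbers (cf.\ \cite{OP}).
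Our contribution is their use in the proof of Proposition~\ref{prop:unit},
which takes the place of the cubic formula in \cite{Wa2} and of the character
evaluations in \cite{Ho}.
\end{remark}

\section{The action of $\WG$ on $\RG$}\label{sec:winf}

\subsection{The Lie algebra $\WG$}

Let $D=t\,d/dt$. The Lie algebra $\WG$ of \cite{Wa2} is the space
\[
 \C C\oplus\bigoplus_{r\in\Z}\mathcal W_r,\qquad
 \mathcal W_r=t^r\C[D]\otimes R(\G),
\]
with $C$ central and with the bracket
\begin{multline}\label{eq:W}
 [t^rf(D)\otimes e_\be,\;t^sg(D)\otimes e_\g]\\
 =\delta_{\be\g}\Bigl(t^{r+s}\bigl(f(D+s)g(D)-f(D)g(D+r)\bigr)\otimes e_\g
 +\Psi_{r,s}(f,g)\,C\Bigr).
\end{multline}
For $r=-s\ge0$ the cocycle takes its usual form
$\sum_{-r\le j\le-1}f(j)g(j+r)$. A representation has \emph{level one} if $C$
acts as the identity.

\subsection{The main theorem}

\begin{theorem}[Wang]\label{th:main}
There is an irreducible level one representation $\pi$ of $\WG$ on $\RG$ such
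that, for all $k\ge0$, $r\in\Z$ and $\g\in\G^*$,
\begin{equation}\label{eq:pO}
 \p_r(\g)=\pi(-t^r\otimes e_\g),\qquad
 \OO^k(\g)=\pi\bigl(-h_\g^{k+1}f_k(D)\otimes e_\g\bigr).
\end{equation}
The commutator $[\OO^k(1),\p_r(\g)]$ is the image under $\pi$ of
\[
 X_{k,r,\g}=h_\g^k\,t^r\bigl(f_k(D+r)-f_k(D)\bigr)\otimes e_\g .
\]
For each $r\ne0$ the elements $X_{k,r,\g}$ form a basis of $\mathcal W_r$, and
together they generate the Lie algebra $\WG$.
\end{theorem}

\begin{proof}
Set $\pi(t^rf(D)\otimes e_\g)=-J_r^\g(f)$ and $\pi(C)=\mathrm{Id}$. This is a
representation by \eqref{eq:J} and \eqref{eq:W}. The formulas \eqref{eq:pO}
are Lemma~\ref{lem:ch} and \eqref{eq:key}. Since $1=\sum_\be\be/h_\be$, we
have $\OO^k(1)=\sum_\be h_\be^kJ_0^\be(f_k)$, and \eqref{eq:J} gives the
formula for the commutator.

For $r\ne0$ the polynomial $f_k(D+r)-f_k(D)$ has degree exactly $k$, so the
$X_{k,r,\g}$ form a basis of $\mathcal W_r$. The brackets
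\[
 [tf(D)\otimes e_\g,\;t^{-1}\otimes e_\g]
 =\bigl(f(D-1)-f(D)\bigr)\otimes e_\g+f(-1)\,C
\]
give $C$ when $f=1$, and then all of $\mathcal W_0$.

Finally, $\RG$ is irreducible already under the $a_r^\g$. By
Lemma~\ref{lem:ch}, it is spanned by the vectors $M\vac$, where $M$ is a
monomial in the $a_{-r}^\g$ with $r>0$. If $v\ne0$, the top degree component of
$v$ pairs nontrivially with some $M\vac$. The adjoint of $M$ then sends $v$ to
a nonzero multiple of $\vac$, which generates $\RG$.
\end{proof}

\begin{remark}
The commutators with $r=0$ vanish, so they realize $\WG$ by generating it, as
in \cite{LT}. By \eqref{eq:pO} and $a_0=0$, the operators $\OO^k(\g)$
themselves span $\pi(\mathcal W_0)$.
\end{remark}

\subsection{Generating functions and vertex operators}

Put $\OO_\hbar(\g)=\sum_{k\ge0}\hbar^k\OO^k(\g)/k!$, and let $V_0(\g;Q)$ be
the coefficient of $z^0$ in
\[
 V(\g;z,Q)=\exp\Bigl(\sum_{r>0}\frac{Q^r-1}{r}z^r\p_{-r}(\g)\Bigr)
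 \exp\Bigl(\sum_{r>0}\frac{1-Q^{-r}}{r}z^{-r}\p_r(\g)\Bigr).
\]

\begin{theorem}\label{th:vo}
With $Q=e^{h_\g\hbar}$, we have
\[
 \OO_\hbar(\g)=\pi\Bigl(\frac{Q^D-1}{Q^{-1}-1}\otimes\g\Bigr)
 =\frac{h_\g\,Q}{(Q-1)^2}\bigl(V_0(\g;Q)-1\bigr).
\]
\end{theorem}

\begin{proof}
We have $\sum_k(h_\g\hbar)^kf_k(j)/k!=(Q^j-1)/(1-Q^{-1})$, since both sides
vanish at $j=0$ and have the backward difference $Q^j$. The first equality
thus follows from \eqref{eq:pO}. On each $R(\Gn)$ the series $\OO_\hbar(\g)$
converges for all $\hbar\in\C$, so we may treat $Q\ne1$ as a number. As
$a_0=0$, the first equality reads
\begin{equation}\label{eq:OQ}
 \OO_\hbar(\g)=\frac{h_\g Q}{Q-1}\,J_0^\g(Q^j).
\end{equation}

Let $Y(z)=1+(Q-1)\sum_rJ_r^\g(Q^j)z^{-r}$. By \eqref{eq:J},
\[
 [a_m,J_r(Q^j)]=(Q^m-1)\Bigl(J_{m+r}(Q^j)+\frac{\delta_{m,-r}}{Q-1}\Bigr),
\]
so that $[a_m^\be,Y(z)]=\delta_{\be\g}(Q^m-1)z^mY(z)$. The Heisenberg
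relations show that $V(\g;z,Q)$ satisfies the same identities. These
identities determine every matrix coefficient between vectors $M\vac$ and
$M'\vac$ from the vacuum coefficient: move the annihilation operators to the
right and the creation operators to the left. Both vacuum coefficients are
$1$, so $V(\g;z,Q)=Y(z)$. Now take the coefficient of $z^0$ and use
\eqref{eq:OQ}.
\end{proof}

\begin{remark}
The characterization of a vertex operator by its commutators is standard
(cf.\ \cite{KR}). For trivial $\G$, Theorem~\ref{th:vo} is the formula of
\cite{LT}. In general it is Proposition~4.4 and Theorem~4.9 of \cite{Wa2},
with corrected constants. The arXiv text of \cite{Wa2} has $e^{h_\g^2\hbar}$
in place of $Q$, the idempotent $e_\g$ in place of $\g$ in the first formula,
and the prefactor $e^\hbar/(e^\hbar-1)^2$ in the second. The need for a
correction is visible on the vector $\g\in R(\G_1)$. Since $\xi_1=0$, the
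operator $\OO_\hbar(\g)$ multiplies it by $h_\g$, whereas at $\hbar=0$ those
two expressions give $1$ and $h_\g^4$. The statement of
\cite[Theorem~4.7]{Wa2} is not affected.
\end{remark}

\section{Applications: the cubic formula and the commutator formula}
\label{sec:appl}

The stability and generation results of \cite[Section~5]{Wa2} are deduced
there from the Heisenberg action and two identities, Theorems~3.13 and~3.15
of that paper. The first goes back to Goulden \cite{Go} and Frenkel--Wang
\cite{FW}. Both were inputs to the original proof of Theorem~\ref{th:main},
and both now come out as consequences. Put $\mathfrak b=\OO^1(1)$, and let
colons denote normal ordering, with creation operators on the left.

\begin{corollary}
For $\be,\g\in\G^*$ and $k\ge0$ we have
\begin{align*}
 \OO^1(\g)&=\frac{h_\g^2}6\sum_{r+s+m=0}{:}\p_r(\g)\p_s(\g)\p_m(\g){:}\,,\\
 [\OO^k(\g),\p_{-1}(\be)]&=(\operatorname{ad}\mathfrak b)^k\,\p_{-1}(\g\be).
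\end{align*}
\end{corollary}

\begin{proof}
Let $\varepsilon=h_\g\hbar$ and $\varphi(z)=\sum_r\p_r(\g)z^{-r}$. Replacing
$z$ by $Q^{-1/2}z$ does not change $V_0(\g;Q)$, and it turns the coefficient
of $\p_r(\g)z^{-r}$ in the exponent into
$(Q^{r/2}-Q^{-r/2})/r=\varepsilon+O(\varepsilon^3)$. Hence $V_0(\g;Q)-1$ is the
coefficient of $z^0$ in
\[
 \frac{\varepsilon^2}2\,{:}\varphi(z)^2{:}
 +\frac{\varepsilon^3}6\,{:}\varphi(z)^3{:}+O(\varepsilon^4).
\]
Since $Q/(Q-1)^2=\varepsilon^{-2}+O(1)$, the first identity is the coefficient
of $\hbar$ in Theorem~\ref{th:vo}.

By \eqref{eq:J}, $[J_0(f_k),J_{-1}(g)]=J_{-1}(j^kg(j))$. Together with
\eqref{eq:key} and $\g\be=\delta_{\be\g}h_\g\g$, this shows that both sides of
the second identity equal $\delta_{\be\g}h_\g^{k+1}J_{-1}^\g(j^k)$.
\end{proof}

\end{document}
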